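\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\normalfont(\arabic*)}}

\newcommand{\form}[1]{{\langle #1 \rangle}}
\newcommand{\pfister}[1]{{\langle\!\langle #1 \rangle\!\rangle}}
\newcommand{\ql}{\mathrm{ql}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Singular Pfister neighbours in characteristic 2]{On Knebusch's criterion for singular Pfister neighbours in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

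\begin{abstract}
Let $\varphi$ be an anisotropic quadratic form over a field $F$. In characteristic not 2, a theorem of Knebusch says that $\varphi$ is a Pfister neighbour if its anisotropic part over its own function field is defined over $F$. In characteristic 2, this can fail for singular forms. Hoffmann and Laghribi conjectured in 2004 that it holds whenever the quasilinear part of $\varphi$ has less than half the dimension of $\varphi$. We prove their conjecture. More precisely, if $\varphi$ is not quasilinear and $2^n < \dim \varphi \leq 2^{n+1}$, we show that Knebusch's criterion holds when the quasilinear part has dimension less than $3 \cdot 2^{n-2}$, and that this bound is optimal for every $n \geq 2$. In the same range, we classify the forms of nondefective height 1, and we determine the singular forms that split as far as possible over the function field of a generically smooth quadric in terms of the ordinary Witt kernel. The proof is elementary. It combines the reduction of norm degree used by Scully for the holes in $I^n$ with a purity theorem that lets us return to the ground field.
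\end{abstract}

\maketitle

\section{Introduction} \label{SECintro}

Let $F$ be a field, and let $\varphi$ be an anisotropic quadratic form of dimension $\geq 2$ over $F$. We write $F(\varphi)$ for the function field of the quadric $\{\varphi = 0\}$, and $\varphi_1$ for the anisotropic part of $\varphi$ over $F(\varphi)$. The form $\varphi$ is a \emph{Pfister neighbour} if it is similar to the restriction of a Pfister form to a subspace of more than half the dimension. In that case, $\varphi_1$ is \emph{defined over $F$}, i.e., is extended from a form over $F$. When $\mathrm{char}(F) \neq 2$, Knebusch proved the converse (\cite{Knebusch}). His criterion is one of the basic results of generic splitting theory, since it produces a Pfister form over $F$ from information about $F(\varphi)$ alone.

Suppose now that $\mathrm{char}(F) = 2$. An anisotropic form may then be singular. The restriction of $\varphi$ to the radical of its polar form is called its \emph{quasilinear part}, and is denoted $\ql(\varphi)$. If $\dim \ql(\varphi) = s$, then $\dim \varphi = 2r+s$ for some integer $r$, and $\varphi$ is said to have \emph{type $(r,s)$}. Knebusch's criterion remains true for $s \leq 1$ (\cite[Thm. 28.1]{EKM}). In their systematic study of Pfister neighbours in characteristic 2, Hoffmann and Laghribi showed that it is false in general, and proposed the following:

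\begin{conjecture}[{\cite[\S 6]{HL1}; see also \cite[\S 9]{SZ}}] \label{CONJ}
Let $\varphi$ be an anisotropic quadratic form of type $(r,s)$ over a field $F$ of characteristic $2$, with $s < 2r$. If $\varphi_1$ is defined over $F$, then $\varphi$ is a Pfister neighbour.
\end{conjecture}

The difficulty is easy to locate. If $\varphi_1$ is extended from $\sigma$, then the classical proof finds the Pfister form in $\varphi \perp -\sigma$. For singular $\varphi$, this sum is itself singular. One has to complete $\ql(\varphi)$ to a nonsingular form in the right way, and the hypothesis provides a suitable completion only over $F(\varphi)$.

Hoffmann and Laghribi proved the conjecture for quasilinear parts of small dimension. The most recent work that we know of is that of Scully and Zhu (\cite[\S 9]{SZ}), who call the question the \emph{degenerate Pfister neighbour problem}. Using algebraic cycles on generically smooth quadrics, they gave further evidence for the conjecture, and reduced it to the classification of the forms of \emph{nondefective height $1$}, i.e., those with $r \geq 1$ for which $\varphi_1$ is quasilinear. They also reduced its essential part to a conjecture of Vishik on binary summands in the motives of smooth quadrics. Our main result settles the problem directly, and in a larger range:

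\begin{theorem} \label{THMmain}
Let $\varphi$ be an anisotropic quadratic form of type $(r,s)$ over a field $F$ of characteristic $2$, with $r \geq 1$ and $2^n < \dim \varphi \leq 2^{n+1}$. Suppose that $\varphi_1$ is defined over $F$.
\begin{enumerate}
\item If $s < 3 \cdot 2^{n-2}$, then $\varphi$ is a Pfister neighbour.
\item If $s < 2^n$, then $r + s \leq 2^n$.
\end{enumerate}
In particular, Conjecture \ref{CONJ} is true.
\end{theorem}

The inequality $r + s \leq 2^n$ holds for every Pfister neighbour of the given dimension. Among the types that satisfy it, (1) describes exactly those for which Knebusch's criterion is valid: every other such type is that of a counterexample (Proposition \ref{PROPoptimal}). It also follows that if $\dim \varphi > 2^n + 2^{n-2}$, then $\varphi$ is a Pfister neighbour precisely when $s<2^n$ and $\varphi_1$ is defined over $F$ (Corollary \ref{CORmain}). The threshold $2^n + 2^{n-2}$ is familiar from the work of Hoffmann and of Izhboldin and Vishik on forms with maximal splitting (\cite{Hoffmann,IV}). Corollary \ref{CORmain} also classifies the forms of nondefective height $1$ in the range of (1).

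The missing completion of the quasilinear part comes from a statement about two unrelated forms, which is of independent interest:

\begin{theorem} \label{THMkernel}
Let $\psi$ and $\eta$ be anisotropic quadratic forms over a field $F$ of characteristic $2$, and let $n \geq 1$. Suppose that $\psi$ is not quasilinear, that $\dim \psi > 2^n$, and that $\dim \ql(\eta) < 3 \cdot 2^{n-2}$. Then the anisotropic part of $\eta_{F(\psi)}$ is quasilinear if and only if $\eta$ is Witt equivalent to $\rho \perp \ql(\eta)$ for some nonsingular form $\rho$ over $F$ that becomes hyperbolic over $F(\psi)$.
\end{theorem}

Our approach comes from Scully's elementary proof of the dimension gap theorem for symmetric bilinear forms in characteristic 2 (\cite[Prop. 3.4 and Thm. 4.2]{Scully}). That proof has two steps. First, one passes repeatedly to the function field of a quasi-Pfister norm form. This lowers the norm degree by one each time, and leaves small forms anisotropic. Second, once the norm degree is minimal, one takes an orthogonal complement in a bilinear Pfister form lifting the norm form. Both steps apply here, and they prove Theorem \ref{THMkernel} at the top of the resulting tower of fields. In \cite{Scully}, the desired conclusion concerns dimensions, so nothing further is required. We need a form over $F$, and must therefore come back down the tower.

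To do so, we attach to a Witt class a function whose values are Pfister forms. Its restriction to Scully's complement determines the class up to the ambiguity caused by the quasilinear part (\S \ref{SECtheta}). In \S \ref{SECpurity}, we show that a function of this kind comes from a Witt class over $F$ as soon as it is unramified in codimension 1. The descent is carried out in \S \ref{SECdescent}, and Theorem \ref{THMmain} is deduced in \S \ref{SECmain}. No algebraic cycles or cohomological operations are used.

\section{Preliminaries} \label{SECprelims}

From now on, all fields have characteristic 2. Separable extensions need not be algebraic. Our general references for quadratic forms are \cite{EKM} and \cite{HL1}.

\subsection{Quadratic Forms}
A form of type $(r,s)$ is \emph{nonsingular} if $s = 0$, \emph{quasilinear} if $r=0$, and \emph{nondefective} if its quasilinear part is anisotropic. Two forms are \emph{Witt equivalent}, written $\varphi \sim \psi$, if their anisotropic parts are isometric. We say that $\rho$ \emph{dominates} $\psi$, and write $\psi \prec \rho$, if $\psi$ is isometric to the restriction of $\rho$ to a subspace $U$. Suppose in addition that $\rho$ is nonsingular and that $\psi$ has type $(r,s)$. The restriction $\psi^c$ of $\rho$ to $U^\perp$ is then called the \emph{complementary form}, and we have (\cite[\S 3]{HL1})
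\begin{equation} \label{EQcomplement}
\psi^c \sim \rho \perp \psi, \qquad \dim \psi^c = \dim \rho - \dim \psi, \qquad \dim \rho \geq 2(r+s).
\end{equation}

We write $W_q(F)$ for the Witt group of nonsingular forms over $F$. It has exponent $2$. For $q \in W_q(F)$, we write $\dim q$ for the dimension of the anisotropic form representing $q$. The group is generated by the classes of the forms $[a,b] = aX^2 + XY + bY^2$. In $W_q(F)$, the symbol $[a,b]$ is symmetric and biadditive, and
\begin{equation} \label{EQrelations}
[ax^2,b] = [a,bx^2], \qquad [a,x] = [a,ax^2], \qquad e[a,b] = [ea,e^{-1}b] \quad (e \neq 0).
\end{equation}
An $(m+1)$-fold Pfister form is a form $\pfister{a_1,\dots,a_m}_b \otimes [1,h]$, where $\pfister{a_1,\dots,a_m}_b$ is the bilinear form $\form{1,a_1}_b \otimes \cdots \otimes \form{1,a_m}_b$. A Pfister form is either anisotropic or hyperbolic, and it is \emph{round}, i.e., its non-zero values are similarity factors.

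If $c^2 \in F^\times$, then we write $F[c]$ for the field obtained by adjoining $c$ to $F$. For $q \in W_q(F)$, we have
\begin{equation} \label{EQtransfer}
q_{F[c]} = 0 \quad \Longrightarrow \quad q + c^2 q = 0.
\end{equation}
This is clear if $c \in F$. Otherwise, $q + c^2q$ is the Scharlau transfer of $q_{F[c]}$ for the linear form sending $1$ to $1$ and $c$ to $0$.

\subsection{Function Fields of Quadrics} \label{SUBSECff}
Let $\psi$ be a nondefective form of dimension $\geq 3$ over $F$ which is not quasilinear. Its quadric is geometrically integral, so for every extension $E/F$ the field $E(\psi)$ is defined, and is separable over $E$. If $\psi_E$ is nondefective and isotropic, then $E(\psi)/E$ is purely transcendental. We say that $q \in W_q(E)$ is \emph{split by $\psi$} if $q_{E(\psi)} = 0$. Recall that purely transcendental extensions preserve anisotropy, and that separable extensions preserve nondefectivity. We need three standard results.

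\begin{theorem} \label{THMstandard}
Let $\rho$ and $\psi$ be anisotropic forms of dimension $\geq 2$ over $F$, with $\psi$ of arbitrary type.
\begin{enumerate}
\item \emph{(Subform theorem, \cite[Thm. 4.2]{HL1}, \cite[Cor. 22.5]{EKM})} If $\rho_{F(\psi)}$ is hyperbolic, then $ab\psi \prec \rho$ for all non-zero values $a$ of $\rho$ and $b$ of $\psi$.
\item \emph{(\cite[Cor. 23.4]{EKM})} If $\rho_{F(\rho)}$ is hyperbolic, then $\rho$ is similar to a Pfister form.
\item \emph{(Separation theorem, \cite[Thm. 1.1]{HL2})} If $\dim \rho \leq 2^n < \dim \psi$, then $\rho_{F(\psi)}$ is anisotropic.
\end{enumerate}
\end{theorem}

By (2), every non-zero $q \in W_q(F)$ is represented, over some field in its generic splitting tower, by an anisotropic form similar to a Pfister form. This field is separable over $F$. We call the form a \emph{leading form} of $q$.

\begin{lemma} \label{LEMsmall}
Let $n \geq 1$, and let $\psi$ be a nondefective form of dimension $> 2^n$ over $F$ which is not quasilinear. If $q \in W_q(F)$ is split by $\psi$ and $\dim q < 2^{n+1}$, then $q = 0$.
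\begin{proof}
Otherwise, $q$ has a leading form $\rho$ of dimension $\leq 2^n$ over a separable extension $E$. Since $\rho$ is split by $\psi$, the extension $E(\psi)/E$ is not purely transcendental. Thus $\psi_E$ is anisotropic, and the subform theorem gives the contradiction $\dim \psi \leq 2^n$.
\end{proof}
\end{lemma}

\subsection{Quasilinear Forms and Their Completions}
In what follows, subspaces and subfields of $F^{1/2}$ are always finite-dimensional $F$-subspaces. For a subspace $T \subseteq F^{1/2}$, let $\phi_T$ be the form $x \mapsto x^2$ on $T$. Every anisotropic quasilinear form over $F$ is isometric to $\phi_T$ for a unique $T$. The subfields correspond to the anisotropic quasi-Pfister forms.

For an extension $E/F$, let $ET$ be the $E$-span of $T$ in $E^{1/2}$. The form $\phi_T$ stays anisotropic over $E$ exactly when $\dim_E ET = \dim T$. This is the case if $E/F$ is separable, and we then write $T_E$ for $ET = T \otimes_F E$. For any $E/F$, let
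$$ W_T(E) \subseteq W_q(E) $$
be the subgroup generated by the classes $[v^2,x]$ with $v \in T$ and $x \in E$. It measures the ambiguity in completing $\phi_T$ to a nonsingular form.

\begin{lemma} \label{LEMWT}
Let $T$ and $T'$ be subspaces of $F^{1/2}$, and let $E/F$ be an extension.
\begin{enumerate}
\item $W_T(E) = W_{ET}(E)$, and every element of this group has dimension $\leq 2 \dim T$.
\item $W_T(F) + W_{T'}(F) = W_{T+T'}(F)$, and $c^2W_T(F) = W_{cT}(F)$ for $0 \neq c \in F^{1/2}$.
\item If $E^2 \subseteq F$, then the map $W_T(F) \to W_T(E)$ is surjective.
\item The class of a nonsingular form $\rho$ over $F$ lies in $W_T(F)$ if and only if $\rho \perp \phi_T \sim \phi_T$.
\end{enumerate}
\begin{proof}
Statements (1)--(3) follow from biadditivity and \eqref{EQrelations}. In (4), necessity follows from $[b,x] \perp \form{b} \sim \form{b}$. Conversely, if $\rho \perp \phi_T \sim \phi_T$, then $\rho \perp \phi_T$ has a totally isotropic subspace of dimension $\frac{1}{2}\dim \rho$. This subspace projects injectively to the space of $\rho$. On the image, the polar form of $\rho$ vanishes, and the values of $\rho$ are squares of elements of $T$. Extending a basis of the image to a symplectic basis, we write $\rho$ as a sum of forms $[v^2,x]$ with $v \in T$.
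\end{proof}
\end{lemma}

\subsection{Generic Elements and Reduction of the Norm Degree} \label{SUBSECgeneric}
Let $U$ be a finite-dimensional $F$-vector space, and $L/F$ a separable extension. For $u \in U_L$, we write $F\{u\}$ for the subfield of $L$ generated over $F$ by the coordinates of $u$ in a basis of $U$. We call $u$ a \emph{generic element of $U$} if these coordinates are algebraically independent over $F$. Any object defined over $F\{u\}$ can then be transported to any other generic element, and we do this without comment.

Let $V \subseteq F^{1/2}$ be a subfield of degree $2^m \geq 2$, let $c$ be a generic element of $V$, and set $K = F\{c\}[c]$. Then $K$ is a purely transcendental extension of $F(\phi_V)$, and $KV = V_{F\{c\}}$ has degree $2^{m-1}$ over $K$. This is the reduction step in the proof of \cite[Thm. 4.2]{Scully}. Part (1) of the next lemma is the case of the separation theorem that goes with it.

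\begin{lemma} \label{LEMgeneric}
Let $V \subseteq F^{1/2}$ be a subfield of degree $2^m \geq 2$.
\begin{enumerate}
\item Let $c \in V_L$ be generic, and let $S \subseteq F^{1/2}$ be a subspace with $\dim S \leq 2^{m-1}$. Then $S_L \cap cS_L = 0$. Equivalently, $\phi_S$ is anisotropic over $L[c]$.
\item Let $A \subseteq V$ be a subspace with $\dim A > 2^{m-1}$. If $(a,a')$ is a generic element of $A \times A$, then $a'/a$ is a generic element of $V$.
\end{enumerate}
\begin{proof}
(1) Otherwise, $c = x'/x$ with $x,x' \in S_L$, where we may take one coordinate of $x$ to be $1$. The $2^m$ coordinates of $c$ then lie in a field generated over $F$ by $2\dim S - 1 < 2^m$ elements, which is impossible.

(2) For generic $c \in V_L$, we have $A_L \cap c^{-1}A_L \neq 0$ by a dimension count. The morphism $(b,b') \mapsto b'/b$, defined on the open subset $\{b^2 \neq 0\}$ of the affine space $A \times A$, is therefore dominant.
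\end{proof}
\end{lemma}

\section{Witt Classes as Functions on a Complement} \label{SECtheta}

\subsection{Testing on a Generic Hyperplane}
We begin with a version of the Cassels--Pfister theorem. The proof of its first part is the classical one.

\begin{lemma} \label{LEMCP}
Let $\phi$ be an anisotropic quasilinear form on a vector space $U$ over a field $K$. Let $t_0,t_1 \in U^*$, and set $t = t_0 + yt_1$, where $y$ is an indeterminate. Let $g \in K[y]$ have degree $\leq 2$, and suppose that $g = \phi(x) + t(x)$ for some $x \in U_{K(y)}$.
\begin{enumerate}
\item We can choose $x$ in $U + yU$.
\item If $g \in K$, then $g = \phi(x') + t_0(x')$ for some $x' \in \ker t_1$.
\end{enumerate}
\begin{proof}
(1) Set $G(x) = \phi(x) + t(x) + g$, and choose a zero $x$ of $G$ having a denominator $h \in K[y]$ of least possible degree. Write $x = x_+ + \delta$, where $x_+ \in U[y]$ and $\delta$ has negative degree. Suppose that $\delta \neq 0$. The polynomial
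$$ G(x_+ + \mu \delta) = G(x_+) + \mu t(\delta) + \mu^2 \phi(\delta) $$
has the root $\mu = 1$, and hence also the root $G(x_+)/\phi(\delta)$. Now $h' := h\phi(\delta) = hG(x_+) + t(h\delta)$ is a non-zero polynomial of smaller degree than $h$. The second root gives the zero $x_+ + G(x_+)h\delta/h'$ of $G$, contrary to the choice of $h$. Thus $x \in U[y]$. By anisotropy, $\deg \phi(x) = 2\deg x$, whereas $\deg t(x) \leq \deg x + 1$. Hence $\deg x \leq 1$.

(2) Write $x = x_0 + yx_1$. Comparing coefficients gives $t_1(x_0) = t_0(x_1)$ and $\phi(x_1) = t_1(x_1)$. If $x_1 = 0$, take $x' = x_0$. Otherwise $t_1(x_1) \neq 0$, and we substitute $y = t_1(x_0)/t_1(x_1)$.
\end{proof}
\end{lemma}

Let $V$ be a subspace of $F^{1/2}$. For a separable extension $L/F$ and $t \in V_L^*$, consider the additive map
$$ \wp_t \colon V_L \to L, \qquad x \mapsto x^2 + t(x). $$
By \eqref{EQrelations}, the rule $u \cdot v \mapsto [u^2,v^2]$ defines a surjective homomorphism from the symmetric square $S^2V$ to $W_V(F)$ (compare Kato's description of $W_q(F)$ in \cite{Kato}). If $Q \in S^2V$ maps to $q$, we say that $Q$ \emph{presents} $q$. We regard $Q$ as a quadratic form on $V^*$.

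\begin{lemma} \label{LEMhyperplane}
Let $t \in V_L^*$ and $u \in V_L$ satisfy $t(u) = 1$. Then $h \mapsto [u^2,h]$ induces an isomorphism
$$ L/\wp_t(V_L) \longrightarrow W_V(L)/W_{\ker t}(L). $$
If $Q$ presents $q$, then this isomorphism sends $Q(t)$ to the class of $q_L$.
\begin{proof}
We have $V_L = Lu \oplus \ker t$ and $Q \equiv Q(t)\, u \cdot u$ modulo $(\ker t) \cdot V_L$. This gives surjectivity and the last statement. By Lemma \ref{LEMWT} (4), we have $[u^2,h] \in W_{\ker t}(L)$ if and only if $[u^2,h] \perp \phi_{\ker t}$ is isotropic. The value of this form at $(\alpha,\beta,x')$ is $(\alpha u + x')^2 + \alpha\beta + h\beta^2$. A non-trivial zero has $\beta \neq 0$, and may be scaled so that $\beta = 1$. The equation then reads $h = \wp_t(\alpha u + x')$.
\end{proof}
\end{lemma}

The following coordinates will be used twice. Given $0 \neq t_1 \in V^*$, set $V' = \ker t_1$, choose $u \in V$ with $t_1(u) = 1$, and identify $V'^*$ with the annihilator of $u$. Every $t \in V_L^*$ can then be written as
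\begin{equation} \label{EQcoordinates}
t = t_0 + yt_1, \qquad t_0 \in (V'_L)^*, \quad y = t(u).
\end{equation}

\begin{proposition} \label{PROPinjective}
Let $T \subsetneq V$ be a subspace, let $t$ be a generic element of the annihilator of $T$ in $V^*$, and set $L = F\{t\}$. If $Q$ presents $q \in W_V(F)$ and $Q(t) \in \wp_t(V_L)$, then $q \in W_T(F)$.
\begin{proof}
We use induction on $\dim V/T$. Let $t_1 \neq 0$ be a linear form on $V$ that vanishes on $T$. In an equation $Q(t) = \wp_t(x)$, we can specialize the coordinates of $t$ to those of $t_1$, one at a time. Indeed, if $x$ had a pole of order $k \geq 1$ at the value being substituted, then $\wp_t(x)$ would have a pole of order $2k$, because $\phi_V$ is anisotropic over the residue field. Thus $Q(t_1) \in \wp_{t_1}(V)$, and Lemma \ref{LEMhyperplane} gives $q \in W_{V'}(F)$ for $V' = \ker t_1$.

If $V' = T$, we are done. Otherwise, we may assume that $Q \in S^2V'$, since the hypothesis depends only on $q$ by Lemma \ref{LEMhyperplane}. In the coordinates \eqref{EQcoordinates}, $t_0$ is a generic element of the annihilator of $T$ in $V'^*$, and $Q(t) = Q(t_0)$ lies in $K = F\{t_0\}$. By Lemma \ref{LEMCP} (2), we have $Q(t_0) \in \wp_{t_0}(V'_K)$, so the induction hypothesis applies to $V'$.
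\end{proof}
\end{proposition}

\subsection{Complements in a Bilinear Pfister Form} \label{SUBSECtheta}
Suppose now that $V = F(\sqrt{a_1},\dots,\sqrt{a_m})$ is a field of degree $2^m$. Let $\lambda \colon V \to F$ be the coefficient of $1$ in the monomial basis. The bilinear form $\bb(x,x') = \lambda(xx')$ is the lift $\pfister{a_1,\dots,a_m}_b$ of $\phi_V$. For a subspace $T \subseteq V$, we write $T^\perp$ for its orthogonal complement under $\bb$. Thus $\phi_{T^\perp}$ is the complement of $\phi_T$ constructed in \cite[Prop. 3.4]{Scully}. We use $\bb$ to identify $V$ with $V^*$. For $c \in V_L^\times$, we then have $\wp_c(x) = x^2 + \lambda(cx)$, and so $\wp_c(cx) = c^2\wp_1(x)$. Hence
\begin{equation} \label{EQscale}
\wp_c(V_L) = c^2\wp_1(V_L).
\end{equation}

For $L/F$ separable, let $P(L) \subseteq W_V(L)$ be the group of classes of the Pfister forms $\bb \otimes [1,h]$ with $h \in L$. Such a class is congruent to $[1,h]$ modulo $W_{\ker \lambda}(L)$. If it lies in $W_{\ker \lambda}(L)$, then $[1,h] \perp \phi_{\ker \lambda}$ is isotropic. As $\bb \otimes [1,h]$ dominates this form, it is then hyperbolic. Lemma \ref{LEMhyperplane} therefore gives
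$$ W_V(L) = W_{\ker \lambda}(L) \oplus P(L), \qquad P(L) \cong L/\wp_1(V_L). $$
Let $\theta \colon W_V(L) \to P(L)$ be the projection. It is functorial in $L$. For $q \in W_V(L)$ and $c \in V_L^\times$, we set
$$ \theta_q(c) := \theta(c^2q). $$
Since $c^2[u^2,v^2] = [(cu)^2,(v/c)^2]$ and $\lambda(v/c) = \lambda(cv)/c^2$, we have
\begin{equation} \label{EQtheta}
\theta_q(c) = \bb \otimes [1,Q(c)/c^2] \qquad \text{if $Q$ presents $q$.}
\end{equation}
Clearly $\theta_q(c)$ is additive in $q$, is unchanged when $c$ is multiplied by an element of $L^\times$, and satisfies $\theta_{d^2q}(c) = \theta_q(cd)$. By roundness, $\theta_\pi(c) = \pi$ for all $\pi \in P(L)$.

\begin{corollary} \label{CORtheta}
Let $T \subsetneq V$ be a subspace, $A = T^\perp$, and $q \in W_V(F)$. Let $(a,a')$ be a generic element of $A \times A$.
\begin{enumerate}
\item If $q \in W_T(F)$, then $\theta_q$ vanishes on $A_L \setminus \{0\}$ for every separable extension $L/F$. Conversely, if $\theta_q(a) = 0$, then $q \in W_T(F)$.
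\item If $\theta_q(a) = \theta_q(a')$, then $q + \theta_q(a_0) \in W_T(F)$ for every non-zero $a_0 \in A$.
\end{enumerate}
\begin{proof}
(1) For $b \in A_L$, we have $bT_L \subseteq \ker \lambda$, which gives the first statement. The converse follows from Proposition \ref{PROPinjective}, by \eqref{EQscale} and \eqref{EQtheta}.

(2) Apply both parts of (1), over the field $F\{a\}$, to $q + \theta_q(a)$. This gives $\theta_q(a_0) = \theta_q(a)$. Now apply (1) over $F$ to $q + \theta_q(a_0)$.
\end{proof}
\end{corollary}

Taking $T = 0$, we see that $q$ is determined by the value of $\theta_q$ at a generic element of $V$. We next find out which functions arise in this way.

\section{A Purity Theorem} \label{SECpurity}

\subsection{Prime Valuations}
Let $K = F(X_1,\dots,X_d)$ be a rational function field. By a \emph{prime valuation} of $K$, we mean the valuation $v$ defined by an irreducible polynomial $\varpi \in F[X_1,\dots,X_d]$. We write $O$ for its ring and $\kappa$ for its residue field. Given a subspace $V \subseteq F^{1/2}$ and an integer $e$, set
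$$ \Lambda_e = \{x \in V_K \mid v(x^2) \geq e\}. $$
The extension $\kappa/F$ may be inseparable, so $\phi_V$ may become isotropic over $\kappa$. The following standard facts limit the effect of this.

\begin{lemma} \label{LEMlattice}
In the above situation:
\begin{enumerate}
\item $\Lambda_0 = V \otimes_F O$. In particular, $v(t(x)) \geq \lfloor e/2 \rfloor$ for all $x \in \Lambda_e$ and $t \in V^* \otimes_F O$.
\item $\dim_\kappa \kappa V \geq \frac{1}{2}\dim V$.
\end{enumerate}
\begin{proof}
(1) Let $x \in V[X_1,\dots,X_d]$. If $\varpi^2$ divides $x^2$, then $\varpi$ divides $x$ in the factorial ring $F^{1/2}[X_1,\dots,X_d]$, and hence divides every coordinate of $x$. Thus $v(x^2) \leq 1$ whenever $x$ is not divisible by $\varpi$. Both statements follow.

(2) The field $\kappa$ is a simple algebraic extension of a purely transcendental extension of $F$. If $\kappa/F$ is separable, there is nothing to prove. Otherwise, $\kappa = \kappa_0(\alpha)$, where $\kappa_0/F$ is separable and $\alpha^{2^k} = b \in \kappa_0 \setminus \kappa_0^2$ for some $k \geq 1$. Set $M = \kappa_0(\sqrt{b})$. Since $\sqrt{b}$ is not a square in $\kappa_0^{1/2}$, the fields $\kappa$ and $\kappa_0^{1/2}$ are linearly disjoint over $M$. Hence $\dim_\kappa \kappa V = \dim_M MV \geq \frac{1}{2}\dim_{\kappa_0} \kappa_0V = \frac{1}{2}\dim V$.
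\end{proof}
\end{lemma}

We can now prove a local counterpart of Lemma \ref{LEMCP} (2).

\begin{lemma} \label{LEMlocal}
Let $t_0 \in V^* \otimes_F O$ and $t_1 \in V^*$, where $t_1 = 0$ is allowed. Set $t = t_0 + yt_1$ for an indeterminate $y$, and let $O'$ be the valuation ring of $\varpi$ in $K(y)$. If $f \in K$ lies in $O' + \wp_t(V_{K(y)})$, then $f \in O + \wp_{t_0}((\ker t_1)_K)$.
\begin{proof}
We first show that if $g \in K[y]$ has degree $\leq 2$, and $g + \wp_t(x) \in O'$ for some $x \in V_{K(y)}$, then $g \in O[y] + \wp_t(V_K + yV_K)$. We may suppose that $e := v(g) < 0$. If $v(x^2) < e$, then $v(x^2) \leq -2$, and Lemma \ref{LEMlattice} (1) gives $v(t(x)) > v(x^2)$. Then $v(\wp_t(x)) < e$, which is impossible. Thus $v(x^2) \geq e$.

On the $\kappa$-vector space $U = \Lambda_e/\Lambda_{e+1}$, the map $\varpi^{-e}\phi_V$ induces an anisotropic quasilinear form. The maps $\varpi^{-e}t_0$ and $\varpi^{-e}t_1$ induce linear forms on $U$, because $\lfloor k/2 \rfloor \geq k$ for $k \leq 0$. The corresponding space for $K(y)$ is $U_{\kappa(y)}$, since $v((\sum x_iy^i)^2) = \min_i v(x_i^2)$ for $x_i \in V_K$. We may therefore apply Lemma \ref{LEMCP} (1) over $\kappa$ to the residue of $\varpi^{-e}g$. Lifting the solution, we obtain $\tilde{x} \in \Lambda_e + y\Lambda_e$ with $v(g + \wp_t(\tilde{x})) > e$. As $g + \wp_t(\tilde{x})$ is again a polynomial of degree $\leq 2$, the assertion follows by repeating this step.

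Applying this to $f$, we find $x_0,x_1 \in V_K$ with $f + \wp_t(x_0 + yx_1) \in O[y]$. In other words,
$$ f + \wp_{t_0}(x_0), \qquad t_1(x_0) + t_0(x_1), \qquad x_1^2 + t_1(x_1) $$
all lie in $O$. We want an element $x' \in (\ker t_1)_K$ with $f + \wp_{t_0}(x') \in O$. If $t_1 = 0$, take $x' = x_0$. Otherwise, choose $u \in V$ with $t_1(u) = 1$. If $x_1 \in \Lambda_0$, then $t_1(x_0) \in O$, and we take $x' = x_0 + t_1(x_0)u$. If $x_1 \notin \Lambda_0$, then $v(t_1(x_1)) = v(x_1^2) < 0$, and Lemma \ref{LEMlattice} (1) forces both values to equal $-1$. It follows that $v(t_0(x_1)) \geq -1$, and hence that $v(t_1(x_0)) \geq -1$. Thus $\mu = t_1(x_0)/t_1(x_1)$ lies in $O$. Substituting $y = \mu$ shows that we can take $x' = x_0 + \mu x_1$.
\end{proof}
\end{lemma}

\subsection{Unramified Functions}
Let $V \neq 0$ be a subspace of $F^{1/2}$, let $t$ be a generic element of $V^*$, and set $L = F\{t\}$. We call $f \in L$ \emph{unramified} if $f \in O + \wp_t(V_L)$ for the ring $O$ of every prime valuation of $L$. This depends only on the class of $f$ modulo $\wp_t(V_L)$.

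For $f \in L$ and an indeterminate $\mu$, expand $f(\mu t) = \sum_d f^{(d)}\mu^d$ in $L((\mu))$. The rational function $f^{(d)}$ is homogeneous of degree $d$. With the same notation for $x \in V_L$, we have
\begin{equation} \label{EQcomponent}
\wp_t(x)^{(2)} = \wp_t(x^{(1)}).
\end{equation}

\begin{theorem} \label{THMpurity}
If $f \in L$ is unramified and homogeneous of degree $2$, then there exists $Q \in S^2V$ such that $f \equiv Q(t)$ modulo $\wp_t(V_L)$.
\begin{proof}
We use induction on $\dim V$, the case $\dim V = 1$ being clear. If $\dim V \geq 2$, then $F$ is imperfect, and hence infinite. Choose a non-zero $t_1 \in V^*$ at which $f$ is defined. In the coordinates \eqref{EQcoordinates}, we have $L = K(y)$ with $K = F\{t_0\}$. After subtracting the quadratic form $f(t_1)y^2$, we may assume that $f(t_1) = 0$. Then $f = y^2f(t_1 + t_0/y)$ has degree $\leq 1$ in $y$.

Each of the finitely many primes $\varpi$ of $K[y]$ at which $f$ has a pole defines a prime valuation of $L$. For each of them, choose $x_\varpi \in V_L$ such that $f + \wp_t(x_\varpi)$ has no pole at $\varpi$. Take the $\varpi$-part of the partial fraction expansion of $x_\varpi$, and let $x$ be the sum of these parts. Then $f + \wp_t(x)$ has no poles, and so lies in $K[y]$. Since $x$ has negative degree, we have $f + \wp_t(x) = g_0 + g_1y$ with $g_0,g_1 \in K$. Adding $\wp_t(g_1u) = g_1^2u^2 + g_1y$, we see that $f$ is congruent modulo $\wp_t(V_L)$ to an element $f'$ of $K$. By \eqref{EQcomponent}, we may take $f'$ to be homogeneous of degree $2$.

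By Lemma \ref{LEMlocal}, $f'$ is unramified with respect to $V'$ and $t_0$. The induction hypothesis shows that $f'$ is congruent to a quadratic form in $t_0$ modulo $\wp_{t_0}(V'_K)$. This group is contained in $\wp_t(V_L)$, so the theorem follows.
\end{proof}
\end{theorem}

\begin{corollary} \label{CORpurity}
Let $V$ be a field as in \S \ref{SUBSECtheta}, let $c$ be a generic element of $V$, and let $h = h(c) \in L = F\{c\}$. Suppose that $c^2h$ is unramified, and that $\bb \otimes [1,h(\mu c)] = \bb \otimes [1,h(c)]$ for an indeterminate $\mu$. Then $\bb \otimes [1,h] = \theta_p(c)$ for some $p \in W_V(F)$.
\begin{proof}
We have $h(\mu c) + h(c) = \wp_1(x)$ for some $x \in V_{L(\mu)}$. Taking constant terms in $L((\mu))$ gives $h^{(0)} + h \in \wp_1(V_L)$. By \eqref{EQscale}, we may therefore replace $h$ with $h^{(0)}$. Now apply Theorem \ref{THMpurity} to $c^2h$, and use \eqref{EQscale} and \eqref{EQtheta}.
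\end{proof}
\end{corollary}

\subsection{Units in the Complement}
The next lemma will let us verify the hypothesis of Corollary \ref{CORpurity} in the critical step of the descent. Here the bound $3 \cdot 2^{n-2}$ makes its first appearance.

\begin{lemma} \label{LEMunits}
Let $V$ be a field of degree $2^{n+1}$ as in \S \ref{SUBSECtheta}, and let $T \subseteq V$ be a subspace of dimension $s < 3 \cdot 2^{n-2}$. Let $c$ be a generic element of $V$, and set $L = F\{c\}$ and $B = (T_L + cT_L)^\perp$. Then $\dim B = 2^{n+1} - 2s > 2^{n-1}$, and for every prime valuation $v$ of $L$ there exists $a \in B$ with $v(a^2) = 0$.
\begin{proof}
The dimension of $B$ is given by Lemma \ref{LEMgeneric} (1). Suppose that the second statement fails for $v$. Then $v(a^2)$ is odd for all non-zero $a \in B$. Thus $x \mapsto v(x^2)$ is a valuation of the field $V_L$ with value group $\mathbb{Z}$, and its ring is $\Lambda_0 = V \otimes_F O$. Set
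$$ R = V \otimes_F \kappa = \Lambda_0/\Lambda_2, \qquad \mm = \Lambda_1/\Lambda_2. $$
The ring $R$ is local with residue field $R/\mm = \kappa V$. The ideal $\mm$ has square zero, and is generated by any of its non-zero elements. Hence $\dim_\kappa \mm = 2^n$ and $\mm^\perp = \mm$. Let $\gamma \in R$ be the image of $c$. Its coordinates generate $\kappa$, which has transcendence degree $2^{n+1} - 1$ over $F$. We shall show that $\gamma$ depends on fewer parameters than this.

Let $e$ and $d$ be the dimensions of the subspaces $\kappa T$ and $\kappa T + \gamma\,\kappa T$ of $R/\mm$, respectively. The image of $B \cap \Lambda_0$ in $R$ has dimension $2^{n+1} - 2s$. It is contained in $\mm$, and so is orthogonal to $(T \otimes \kappa) + \gamma(T \otimes \kappa) + \mm$. It follows that $d + 2^n \leq 2s$, whence
$$ e \leq d < s \qquad \text{and} \qquad d < 2^{n-1}. $$
By Lemma \ref{LEMlattice} (2), we also have $j := 2e - d \geq s - d > 0$.

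Choose subspaces $T' \subseteq T'' \subseteq T$ of dimensions $e$ and $e+1$ such that $T' \otimes \kappa$ maps isomorphically onto $\kappa T$. The elements $x \in T' \otimes \kappa$ with $\gamma x \in (T' \otimes \kappa) + \mm$ form a space of dimension $j$. It contains a vector $x$ with $j-1$ coordinates equal to $0$ and one further coordinate equal to $1$. This $x$ is a unit of $R$, so
$$ \gamma = x'x^{-1} + \nu \qquad \text{with } x' \in T' \otimes \kappa \text{ and } \nu \in \mm. $$
Next, $T'' \otimes \kappa$ contains a non-zero element $\epsilon$ of $\mm$, which we scale so that one of its coordinates is $1$. Since $\epsilon^2 = 0$, its coordinates generate a field of transcendence degree $\leq e-1$ over $F$. The space $\mm = \epsilon R$ has a basis defined over that field, and $\nu$ has $2^n$ coordinates in this basis. Counting the parameters in $x$, $x'$, $\epsilon$ and $\nu$, we get
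$$ 2^{n+1} - 1 \leq (e-j) + e + (e-1) + 2^n = d + e - 1 + 2^n < 2^{n+1} - 1, $$
a contradiction.
\end{proof}
\end{lemma}

\section{Descent Along Function Fields of Quasi-Pfister Forms} \label{SECdescent}

Theorems \ref{THMmain} and \ref{THMkernel} will both be deduced from the following statement.

\begin{proposition} \label{PROPdescent}
Let $n \geq 1$, and let $\psi$ be a nondefective form of type $(r',s')$ over $F$ with $r' \geq 1$ and $s' \leq 2^n < \dim \psi$. Let $T \subseteq F^{1/2}$ be a subspace of dimension $s < 2^n$, and assume that
$$ s < 3 \cdot 2^{n-2} \qquad \text{or} \qquad r' + s' > 2^n. $$
If $q \in W_q(F)$ satisfies $q_{F(\psi)} \in W_T(F(\psi))$, then the coset $q + W_T(F)$ contains a class split by $\psi$.
\end{proposition}

In this situation, we can choose a subfield $V \subseteq F^{1/2}$ with $T \subseteq V$ and $q \in W_V(F)$. Let $2^m$ be its degree, and set $A = T^\perp$, with notation as in \S \ref{SUBSECtheta}. We first treat the case where $m$ is small.

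\begin{lemma} \label{LEMbase}
If $m \leq n$, then $q + W_T(F)$ contains a class $\pi \in P(F)$ split by $\psi$. If moreover $r' + s' > 2^n$, then we can take $\pi = 0$.
\begin{proof}
If $T = V$, take $\pi = 0$. Otherwise, let $L/F$ be separable, and let $0 \neq a \in A_L$. By Corollary \ref{CORtheta} (1), applied over $L(\psi)$, the $(m+1)$-fold Pfister form $\theta_q(a)$ is split by $\psi$. Suppose that it is anisotropic. Then $\psi_L$ is anisotropic, and $b\psi_L \prec \theta_q(a)$ for any non-zero value $b$ of $\psi$, by the subform theorem. This forces $m = n$, and also $r' + s' \leq 2^n$ by \eqref{EQcomplement}.

Now let $(a,a')$ be a generic element of $A \times A$. By symmetry, $\theta_q(a)$ and $\theta_q(a')$ are both hyperbolic or both anisotropic. In the second case, both dominate $b\psi$, so their orthogonal sum has Witt index $\geq \dim \psi > 2^n$. Its class then has dimension $< 2^{n+1}$, and is zero by Lemma \ref{LEMsmall}. Thus $\theta_q(a) = \theta_q(a')$ in either case. By Corollary \ref{CORtheta} (2), we can take $\pi = \theta_q(a_0)$ for any non-zero $a_0 \in A$.
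\end{proof}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PROPdescent}]
We use induction on $m$, over all ground fields at once. By Lemma \ref{LEMbase}, we may assume that $m \geq n+1$. Let $c$ be a generic element of $V$, and set $K = F\{c\}[c]$. By Lemma \ref{LEMgeneric} (1), $\psi_K$ is nondefective and $\dim_K KT = s$. Since $[KV:K] = 2^{m-1}$, the induction hypothesis applies over $K$. Together with Lemma \ref{LEMWT} (3), it provides a class
$$ q_c \in q + W_T(F\{c\}) $$
whose image in $W_q(K)$ is split by $\psi$. We fix such a class and set
$$ z(c) := q_c + c^2q_c. $$
This defines $q_c$ and $z(c)$ in $W_V(L)$ for every separable $L/F$ and every generic $c \in V_L$. They have the following properties:
\begin{itemize}
\item[(a)] $z(c) \equiv q + c^2q$ modulo $W_{T_L + cT_L}(L)$.
\item[(b)] $z(c)$ is split by $\psi$.
\item[(c)] Let $E/L$ be any extension such that $\psi$ is nondefective over $E[c]$. If $q' \in q + W_T(E)$ and $q'_{E[c]}$ is split by $\psi$, then $z(c)_E = q' + c^2q'$.
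\end{itemize}
Indeed, (a) is clear, and (b) is \eqref{EQtransfer} over $L(\psi)$. In (c), the class $(q' + q_c)_{E[c]}$ is split by $\psi$ and has dimension $\leq 2s < 2^{n+1}$. It vanishes by Lemma \ref{LEMsmall}, and we apply \eqref{EQtransfer}. In particular, (c) shows that $z(\mu c) = z(c)$ for an indeterminate $\mu$.

\begin{claim} \label{CLAIM}
There exists $p \in W_V(F)$, split by $\psi$, such that $z(c) = p + c^2p$.
\end{claim}

The claim completes the induction, as follows. Set $q' = q + p$. Let $(a,a')$ be a generic element of $A \times A$, and set $L = F\{a,a'\}$ and $c = a'/a$. Since $2s < 2^m$, Lemma \ref{LEMgeneric} (2) shows that $c$ is generic. By (a) and the claim, $q' + c^2q' \in W_{T_L + cT_L}(L)$. As $a$ is orthogonal to $T_L + cT_L$, Corollary \ref{CORtheta} (1) gives $\theta_{q'}(a) = \theta_{q'}(a')$. By part (2) of that corollary, $q' + \pi \in W_T(F)$, where $\pi = \theta_{q'}(a_0)$ for some non-zero $a_0 \in A$. Since $q'_{F(\psi)} \in W_T(F(\psi))$, the class $\pi$ is split by $\psi$. Thus $p + \pi$ is the required element of $q + W_T(F)$.

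We now prove the claim. Write $\theta(z(c)) = \bb \otimes [1,h]$ with $h \in F\{c\}$. Whenever $c^2h$ is unramified, Corollary \ref{CORpurity} gives a class $p \in W_V(F)$ with
\begin{equation} \label{EQp}
\theta_p(c) = \theta(z(c)).
\end{equation}
This $p$ is split by $\psi$, by (b) and Corollary \ref{CORtheta} (1) for the zero subspace over $F(\psi)$. It is therefore enough to show that $c^2h$ is unramified, and that the resulting $p$ satisfies $z(c) = p + c^2p$. There are two cases.
\vspace{.5\baselineskip}

\noindent {\it Case 1.} $m \geq n+2$. We first show that
\begin{equation} \label{EQcocycle}
z(cd) = z(c) + c^2z(d)
\end{equation}
for a generic element $(c,d)$ of $V \times V$. Set $L = F\{c,d\}$, and let $\xi$ be the sum of the two sides. By (a), $\xi$ lies in $W_{T_L + cT_L + cdT_L}(L)$, so $\dim \xi \leq 6s < 2^{m+1}$.

Let $e$ be a further element such that $(c,d,e)$ is generic in $V \times V \times V$. Set $K_e = F\{e\}[e]$ and $E = F\{c,d,e\}[e]$. Then $E/K_e$ is purely transcendental, and $[K_eV : K_e] = 2^{m-1} \geq 2^{n+1}$. Each $b \in \{c,d,cd\}$ is a generic element of $K_eV$ over $K_e$, because its coordinates in $V$ are algebraically independent over $K_e$ and the map $V \otimes_F K_e \to K_eV$ is surjective. Two applications of Lemma \ref{LEMgeneric} (1) thus show that $\psi$ is nondefective over $E[b]$. By (c), we have $z(b)_E = (q_e + b^2q_e)_E$ for all three values of $b$, and so $\xi_E = 0$. Since $E$ is purely transcendental over $L(\phi_V)$, the class $\xi$ vanishes over $L(\phi_V)$. If $\xi$ were non-zero, the subform theorem and \eqref{EQcomplement} would give $\dim \xi \geq 2^{m+1}$. This proves \eqref{EQcocycle}.

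Next, we restrict $z$ to a generic line. Let $(c_0,c_1)$ be a generic element of $V \times V$, set $M = F\{c_0,c_1\}$ and $d = c_1/c_0$, and let $y$ be an indeterminate. We take $c = c_0 + yc_1 = c_0(1+yd)$. The pair $(c_0, 1+yd)$ is generic, and (c) gives $z(1+yd) = q_d + (1+yd)^2q_d$. By \eqref{EQcocycle},
$$ z(c) = z(c_0) + c_0^2q_d + c^2q_d. $$
Hence $\theta(z(c)) = \theta_{p'}(c)$, where $p' = q_d + \theta(z(c_0) + c_0^2q_d)$ lies in $W_V(M)$. By \eqref{EQscale} and \eqref{EQtheta}, it follows that
$$ c^2h \in M[y] + \wp_c(V_{M(y)}). $$
The field $M(y)$ is a rational function field over $F\{c\}$, the variables being $y$ and the coordinates of $c_1$. Let $\varpi$ be an irreducible polynomial in the coordinates of $c$. Since $\varpi(c_0 + yc_1)$ has positive degree in $y$, the valuation ring of $\varpi$ in $M(y)$ contains $M[y]$. We now remove the extra variables one at a time, using Lemma \ref{LEMlocal} with $t_0 = c$ and $t_1 = 0$. This shows that $c^2h$ is unramified.

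Let $p$ be as in \eqref{EQp}. For a generic element $(c,d)$ of $V \times V$, \eqref{EQcocycle} gives
$$ \theta_{p + c^2p}(d) = \theta(z(d) + z(cd)) = \theta(d^2z(c)) = \theta_{z(c)}(d). $$
By Corollary \ref{CORtheta} (1) for the zero subspace over $F\{c\}$, we conclude that $z(c) = p + c^2p$.
\vspace{.5\baselineskip}

\noindent {\it Case 2.} $m = n+1$. Set $L = F\{c\}$ and $K = L[c]$, and write $V_L = K(\sqrt{b_1},\dots,\sqrt{b_n})$ with $b_i \in L$. By Lemma \ref{LEMbase} over $K$, the coset $q + W_T(K)$ contains a class $\pi = \pfister{b_1,\dots,b_n}_b \otimes [1,x]$ split by $\psi$. Since $[1,x] = [1,x^2]$, we may assume that $x \in L$. Lemma \ref{LEMsmall} gives $(q_c)_K = \pi$. If $r' + s' > 2^n$, then we can take $\pi = 0$. Then $z(c) = 0$ by \eqref{EQtransfer}, and the claim holds with $p = 0$. We may therefore assume that $s < 3 \cdot 2^{n-2}$.

By \eqref{EQtransfer}, we have $z(c) = \pfister{c^2,b_1,\dots,b_n}_b \otimes [1,x]$. By roundness, the function $\theta_{z(c)}$ is constant. Corollary \ref{CORtheta} (2) for the zero subspace then shows that $z(c) \in P(L)$, so that $z(c) = \bb \otimes [1,h]$. Applying Corollary \ref{CORtheta} (1) to (a), we get
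\begin{equation} \label{EQdifference}
z(c) = \theta_q(a) + \theta_q(ca) \qquad \text{whenever } a, ca \in A_E \setminus \{0\},
\end{equation}
for any field $E \supseteq L$ that is separable over $F$.

Let $B = (T_L + cT_L)^\perp = A_L \cap c^{-1}A_L$, and let $Q \in S^2V$ present $q$. Given a prime valuation $v$ of $L$, Lemma \ref{LEMunits} provides $a \in B$ with $v(a^2) = 0$. By \eqref{EQscale}, \eqref{EQtheta} and \eqref{EQdifference},
$$ c^2h \equiv \frac{c^2Q(a) + Q(ca)}{a^2} \pmod{\wp_c(V_L)}. $$
Both $a$ and $ca$ lie in $V \otimes_F O$ by Lemma \ref{LEMlattice} (1), so the right side lies in $O$. Thus $c^2h$ is unramified. Let $p$ be as in \eqref{EQp}. It remains to show that
$$ \zeta := p + c^2p + z(c) \in W_V(L) $$
is zero.

Let $(a,a')$ be a generic element of $A \times A$. By Lemma \ref{LEMgeneric} (2), we may take $c = a'/a$, so that $L \subseteq E := F\{a,a'\}$. Since $aa' = a^2c$, equations \eqref{EQp} and \eqref{EQdifference} give
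$$ \theta_{a^2p}(a') = \theta_p(c) = z(c) = \theta_q(a) + \theta_q(a'). $$
By Corollary \ref{CORtheta} (1) over $F\{a\}$, it follows that $a^2p + q + \theta_q(a) \in W_T(F\{a\})$. The same holds with $a'$ in place of $a$. Adding the two relations, and using $a^2z(c) = z(c)$, we obtain
\begin{equation} \label{EQzeta}
a^2\zeta_E \in W_T(E).
\end{equation}
Now $a \in B \otimes_L E$, and its coordinates in a basis of $B$ generate $E$ over $L$. The transcendence degree of $E/L$ is $2\dim A - 2^{n+1} = \dim B$. Hence $a$ is a generic element of $B$ over $L$, and $E/L$ is purely transcendental. In particular, \eqref{EQzeta} gives $\dim \zeta \leq 2s < 2^{n+1}$.

Suppose that $\zeta \neq 0$, and let $\rho$ be a leading form of $\zeta$ over a separable extension $L'/L$. Then $\dim \rho \leq 2^n$. Regard $a$ as a generic element of $B_{L'}$ over $L'$. By \eqref{EQzeta} and Lemma \ref{LEMWT} (4), the form $\rho \perp a^2\phi_T$ is isotropic over $L'\{a\}$. Here $a^2 = \phi_B(a)$ is an irreducible polynomial, as $\dim B \geq 2$, and the residue field of its valuation is purely transcendental over $L'(\phi_B)$. If $\rho$ and $\phi_T$ were both anisotropic over $L'(\phi_B)$, then all non-zero values of $\rho$ would have even valuation, and all those of $a^2\phi_T$ odd valuation. So one of $\rho$ and $\phi_T$ is isotropic over $L'(\phi_B)$.

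If $\rho$ is, then it becomes hyperbolic, and the subform theorem and \eqref{EQcomplement} give $\dim \rho \geq 2\dim B > 2^n$, a contradiction. Suppose that $\phi_T$ is, and fix a non-zero $b_0 \in B$. The field $L'\{a\}[a/b_0]$ contains a copy of $L'(\phi_B)$, so the linear map $(w,w') \mapsto b_0w + aw'$ on $T \times T$ is not injective over $L'\{a\}$. This is expressed by the vanishing of minors, and so persists when $a$ is specialized to $cb_0$, which lies in $B$. Thus $T_L \cap cT_L \neq 0$, contradicting Lemma \ref{LEMgeneric} (1). Hence $\zeta = 0$. This proves the claim, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMkernel}]
The condition is clearly sufficient. Conversely, write $\eta \simeq \eta_0 \perp \phi_T$ with $\eta_0$ nonsingular, and let $q$ be the class of $\eta_0$. By Lemma \ref{LEMWT} (4), the hypothesis says that $q_{F(\psi)} \in W_T(F(\psi))$. Choose a form $\psi' \prec \psi$ of dimension $2^n+1$ which is not quasilinear. The extension $F(\psi')(\psi)/F(\psi')$ is purely transcendental, so the same lemma gives $q_{F(\psi')} \in W_T(F(\psi'))$. By Proposition \ref{PROPdescent}, there is a nonsingular form $\rho$, split by $\psi'$, whose class lies in $q + W_T(F)$. Then $\eta \sim \rho \perp \phi_T$. Finally, the class of $\rho_{F(\psi)}$ lies in $W_T(F(\psi))$ and is split by $\psi'$, so it is zero by Lemma \ref{LEMsmall}.
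\end{proof}

\section{Proof of Conjecture \ref{CONJ}} \label{SECmain}

\subsection{The Main Theorem}
Once the right completion of the quasilinear part is available, we can follow the usual proof of Knebusch's criterion (compare \cite[Thm. 28.1]{EKM} and \cite{HL1}).

\begin{proof}[Proof of Theorem \ref{THMmain}]
If $n = 0$, then $\varphi$ has type $(1,0)$, and there is nothing to prove. Let $n \geq 1$. Suppose that $s < 2^n$, and that either $s < 3 \cdot 2^{n-2}$ or $r + s > 2^n$. We show that $\varphi$ is a Pfister neighbour. This proves (1). It also proves (2), since a Pfister neighbour satisfies $r + s \leq 2^n$ by \eqref{EQcomplement}.

Let $\sigma$ be a form over $F$ with $\sigma_{F(\varphi)} \simeq \varphi_1$. It is anisotropic, and $\dim \sigma < \dim \varphi$. The quasilinear parts of $\varphi$ and $\sigma$ become isometric over the separable extension $F(\varphi)$, and so are given by the same subspace $T \subseteq F^{1/2}$. Write $\varphi \simeq \varphi_0 \perp \phi_T$ and $\sigma \simeq \sigma_0 \perp \phi_T$ with $\varphi_0$ and $\sigma_0$ nonsingular, and let $q$ be the class of $\varphi_0 \perp \sigma_0$. By Lemma \ref{LEMWT} (4), we have $q_{F(\varphi)} \in W_T(F(\varphi))$. Proposition \ref{PROPdescent}, applied with $\psi = \varphi$, gives an anisotropic nonsingular form $\rho$ which is split by $\varphi$ and whose class lies in $q + W_T(F)$. The latter condition means that
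$$ \rho \perp \varphi \sim \sigma. $$
In particular, $\rho \neq 0$.

Let $E/F$ be a separable extension over which $\sigma$ is anisotropic and $\rho$ is not hyperbolic, and set $\rho' = (\rho_E)_{\an}$. Since $\rho'$ is split by $\varphi$, the extension $E(\varphi)/E$ is not purely transcendental, and so $\varphi_E$ is anisotropic. The form $\rho' \perp \varphi_E$ is isotropic, being Witt equivalent to the smaller form $\sigma_E$. Its two summands therefore have a non-zero value in common, and the subform theorem gives $\varphi_E \prec \rho'$. By \eqref{EQcomplement}, the complementary form is Witt equivalent to $\sigma_E$. As both are anisotropic, they are isometric. Thus
\begin{equation} \label{EQdimension}
\varphi_E \prec (\rho_E)_{\an} \qquad \text{and} \qquad \dim (\rho_E)_{\an} = \dim \varphi + \dim \sigma.
\end{equation}

Taking $E = F$, we get $\varphi \prec \rho$ and $\dim \rho = \dim \varphi + \dim \sigma < 2\dim \varphi$. Now take $E = F(\rho)$. This field embeds in $F(\varphi)(\rho)$, which is purely transcendental over $F(\varphi)$, so $\sigma_E$ is anisotropic. Since $\rho_E$ is isotropic, the equality in \eqref{EQdimension} fails. Hence $\rho_E$ is hyperbolic. By Theorem \ref{THMstandard} (2), $\rho$ is similar to a Pfister form, and so $\varphi$ is a Pfister neighbour.

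Finally, suppose that $s < 2r$, as in Conjecture \ref{CONJ}. Then $2s < \dim \varphi \leq 2^{n+1}$, and (2) gives $r + s \leq 2^n$. It follows that $3s < 2(r+s) \leq 2^{n+1}$. In particular, $s < 3 \cdot 2^{n-2}$, and (1) applies.
\end{proof}

\begin{corollary} \label{CORmain}
Let $\varphi$ be an anisotropic form of type $(r,s)$ over $F$, with $r \geq 1$ and $2^n < \dim \varphi \leq 2^{n+1}$.
\begin{enumerate}
\item Suppose that $\dim \varphi > 2^n + 2^{n-2}$. Then $\varphi$ is a Pfister neighbour if and only if $s < 2^n$ and $\varphi_1$ is defined over $F$.
\item Suppose that $s < 3 \cdot 2^{n-2}$ or $s < 2r$. Then $\varphi$ has nondefective height $1$ if and only if it is a Pfister neighbour and $r + s = 2^n$.
\end{enumerate}
\begin{proof}
If $\varphi$ is a Pfister neighbour, then $r + s \leq 2^n$, and its complementary form $\varphi^c$ has dimension $2^{n+1} - 2r - s < 2^n$. By \eqref{EQcomplement} and the separation theorem, $\varphi_1 \simeq (\varphi^c)_{F(\varphi)}$. This form is quasilinear exactly when its dimension is $s$, i.e., when $r + s = 2^n$.

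For (1), it remains to consider a form with $s < 2^n$ for which $\varphi_1$ is defined over $F$. Part (2) of Theorem \ref{THMmain} gives $s \leq 2^{n+1} - \dim \varphi < 3 \cdot 2^{n-2}$, so part (1) applies. For (2), note that if $\varphi$ has nondefective height $1$, then $\varphi_1 \simeq \ql(\varphi)_{F(\varphi)}$, so that $\varphi$ is a Pfister neighbour by Theorem \ref{THMmain}.
\end{proof}
\end{corollary}

\subsection{Optimality}
Counterexamples to Knebusch's criterion appear in \cite{HL1} and \cite[\S 9]{SZ}. The following ones are built from a Pfister multiple of a $5$-dimensional form, as in the usual examples of forms with maximal splitting (see \cite{Hoffmann,IV}). They show that Theorem \ref{THMmain} (1) cannot be extended to any further type with $r + s \leq 2^n$.

\begin{proposition} \label{PROPoptimal}
Let $n \geq 2$, $r \geq 1$ and $s \geq 3 \cdot 2^{n-2}$ be integers with $r + s \leq 2^n < 2r + s$. Then there exist a field $F$ and an anisotropic form $\varphi$ of type $(r,s)$ over $F$ such that $\varphi_1$ is defined over $F$, but $\varphi$ is not a Pfister neighbour.
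\begin{proof}
Let $F = \mathbb{F}_2(x_1,\dots,x_{n-2},y_1,y_2,y_3)$ be a rational function field, and set
$$ \pi = \pfister{x_1,\dots,x_{n-2}}_b \otimes [1,1], \qquad \tau = \pfister{x_1,\dots,x_{n-2}}_b \otimes \form{y_1,y_2,y_3}. $$
Consider the lexicographic valuation $F^\times \to \mathbb{Z}^{n+1}$, and let $\chi \colon F^\times \to (\mathbb{Z}/2\mathbb{Z})^3$ record the parities of the exponents of $y_1,y_2,y_3$. Since $[1,1]$ is anisotropic over $\mathbb{F}_2$, comparison of valuations shows that $\pi \perp \tau$ is anisotropic, and that $\chi$ sends its non-zero values to vectors with at most one non-zero entry.

Since $r + s - 3 \cdot 2^{n-2} \leq 2^{n-2}$, there is a form $\varphi' \prec \pi$ of type $(r, s - 3 \cdot 2^{n-2})$ that represents $1$. Set $\varphi = \varphi' \perp \tau$. If $\varphi$ were a neighbour of an $(n+1)$-fold Pfister form $\rho$, then roundness would give $\varphi \prec \rho$ and $y_1y_2y_3\varphi \prec \rho$. As $\dim \varphi > 2^n$, these two forms would have a non-zero value in common. Applying $\chi$ shows that they do not.

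Over $E = F(\varphi)$, the form $\pi \perp \tau$ is isotropic, while $\tau$ is not. Thus either $\pi_E$ is hyperbolic, or it represents a non-zero value $d$ of $\tau_E$. In the second case, $\pi_E \simeq d\pi_E$ is a sum of forms $[b,b']$ in which $b$ is a value of $\tau_E$. In both cases, $(\pi \perp \tau)_E \sim \tau_E$. Hence $\varphi_E \sim (\varphi' \perp \pi \perp \tau)_E \sim \sigma_E$, where $\sigma = (\varphi')^c \perp \tau$ and the complement is taken in $\pi$. The form $\sigma$ is anisotropic of dimension $2^{n+1} - \dim \varphi < 2^n$. By the separation theorem, $\varphi_1 \simeq \sigma_E$.
\end{proof}
\end{proposition}

\end{document}
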